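# Hodge–Tate cocharacters and Vasiu's cases of the Mumford–Tate conjecture

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** We give a short proof of Vasiu's theorem on the Mumford–Tate conjecture for abelian varieties with prescribed adjoint Shimura types. The main step extends Faltings' theorem on homomorphisms to a natural class of representations of the derived Mumford–Tate Lie algebra. We also recover Commelin's product theorem over number fields and cover more non-inner $D_{2n}^{\mathbb H}$ types. One case announced in Vasiu's 2001 preprint, and absent from the published version, is not proved; we identify the obstruction.

**Key words:** abelian varieties, Shimura pairs, Galois representations, Hodge–Tate weights.

**MSC:** 11G10, 11G18, 14G35.

**Contents.** §1. Introduction. §2. Some preliminaries. §3. Auxiliary abelian varieties. §4. The basic arguments. §5. Conclusions. References.

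## §1. Introduction

**1.1. The approach.** Let $A$ be an abelian variety over a number field $E\subset\overline{\mathbb Q}\subset\mathbb C$. Let $V=H_1(A(\mathbb C),\mathbb Q)$, and let $H=H_A\subset GL(V)$ be the Mumford–Tate group. For a prime $p$, let $G_p$ be the identity component of the Zariski closure of the Galois image in $GL(V\otimes\mathbb Q_p)$. The Mumford–Tate conjecture predicts that $G_p=H_{\mathbb Q_p}$. We prove Vasiu's cases of it in four steps.

**S1.** The Hodge–Tate decompositions at all places above $p$ put every Galois conjugate of the Hodge cocharacter into $G_p$, up to conjugation in $H$ (4.1).

**S2.** An irreducible representation on which these cocharacters have at most two weights occurs in an auxiliary abelian variety. Its central character there depends only on those weights (3.2).

**S3.** Faltings' theorem for the auxiliary variety reduces the conjecture to surjectivity onto each simple factor of $H^{\rm ad}_{\mathbb C}$ (4.2, 4.3).

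**S4.** We check this surjectivity type by type (§5).

**1.2. Conventions and notations.** Write $\operatorname{Lie}H_{\mathbb C}=\mathfrak h\oplus\mathfrak z$, where $\mathfrak z$ is the centre and $\mathfrak h=\bigoplus_{i\in I}\mathfrak h_i$ is the sum of the simple ideals. Let $P$ be the projector of $V_{\mathbb C}$ onto $V^{-1,0}$ along $V^{0,-1}$. It is the derivative of the Hodge cocharacter. Write
$$P=x+z,\qquad x\in\mathfrak h,\quad z\in\mathfrak z .$$
The group $\operatorname{Aut}(\mathbb C)$ acts semilinearly on $\operatorname{Lie}H_{\mathbb C}$, and $\tau$ always denotes one of its elements. By the minimality of $H$, the $\tau z$ span $\mathfrak z$, and for each $i$ some $\tau x$ has a non-zero component in $\mathfrak h_i$. As $\overline P=1-P$, we have $\overline x=-x$.

We identify $\mathbb C_p$ with $\mathbb C$ by a field isomorphism $\iota$ and put $G=G_p\otimes\mathbb C$. Let $\mathfrak g$ be the derived algebra of $\operatorname{Lie}G$. It lies in $\mathfrak h$ (2.1.1), and $\mathfrak g_i$ denotes its image in $\mathfrak h_i$. Finite extensions of $E$ change none of these objects, and we make them freely.

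Let $(H_j,X_j)$ be the simple factors of the adjoint Shimura pair of $A$. They correspond to the orbits $I_j$ of $\operatorname{Aut}(\mathbb C)$ on $I$.

An irreducible $\mathfrak h$-module is called **small** if, for every $\tau$, the eigenvalues of $\tau x$ on it lie in a set of the form $\{\alpha,\alpha+1\}$.

**1.3. The main results.**

**Theorem 1.** *We have $G_p=H_{\mathbb Q_p}$ for every prime $p$, provided each $(H_j,X_j)$ has one of the following types:*

**a)** *non-special $A_n$ (see 2.3);*

**a′)** *$A_n$, where either $n=3$ or $H_{j,\mathbb R}$ has a non-compact factor $SU(a,b)^{\rm ad}$ with $\gcd(a,b)=1$;*

**b)** *$B_n$;*

**c)** *$C_n$, with $n$ odd;*

**d)** *$D_n^{\mathbb H}$, with $n$ odd and $2n\ne\binom{2^{m+1}}{2^m}$ for all $m\ge1$;*

**d′)** *non-inner $D_{2n}^{\mathbb H}$, where $n$ is not the square of an odd integer;*

**e)** *$D_n^{\mathbb R}$.*

It rests on two statements that hold for every $A$, $p$ and $\iota$.

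**Theorem 2.** *Small $\mathfrak h$-modules are irreducible over $\mathfrak g$. Two of them that are isomorphic over $\mathfrak g$ are isomorphic over $\mathfrak h$.*

**Theorem 3.** *If $\mathfrak g_i=\mathfrak h_i$ for all $i\in I$, then $G_p=H_{\mathbb Q_p}$.*

**1.4. On the scope of Theorem 1.** Theorem 1 contains cases a), b), c), d), d′) and e) of [Va1, Theorem 1], in any combination. Case d′) is stated there for $n\in\{q,3q\}\setminus\{9\}$ with $q$ prime. The published version [Va2, 1.3.4] keeps only odd primes $n$. Case a′) contains all four families of examples in [Va2, 1.3.5].

The preprint lists one further case, c′), of type $C_{2n}$ with $n$ odd. **We do not prove c′) in general.** It does not appear in [Va2, 1.3.4], and the argument for it in [Va1] does not exclude a tensor product subgroup. In 5.3 we show that such tensor products are the only obstruction.

**1.5. Earlier work.** Vasiu's proof constructs embeddings into unitary Shimura varieties of PEL type. It then uses Zink's CM lifts and Frobenius tori to compare the simple factors and to control the centre. In this way Theorem 3 is obtained when there is no $D_4^{\mathbb H}$ factor [Va2, 1.3.1 and 1.3.6]. The closest later work is Commelin's product theorem [Co], which allows $D_4^{\mathbb H}$. It combines Deligne's construction, $p$-adic Hodge theory and Faltings' theorem with a compatibility result built on [Ki].

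Here Theorems 2 and 3 need no PEL embeddings, CM lifts, Frobenius elements or case distinctions. The saving comes from the explicit Hodge structure in 3.2, whose central character can be read off from $\mathfrak g$. Frobenius tori and a theorem of Kisin enter only in case a), whose definition refers to tori over $\mathbb Q$. Vasiu uses Zink's theorem at that point.

Several ideas are borrowed:

- Passing to an auxiliary variety, using both half-spin representations, and choosing an inert prime in d′) are due to Vasiu.
- Proposition 3.2 is a variant of [De2, 2.3.10]. Related twists by CM characters occur in [Mo] and [Pa].
- Lemma 4.1 is a known consequence of [Bl]. For the equality of the centres see [Va2, 1.3.1] and [UY].
- Lemma 4.4 combines Serre's independence of the rank [Se3] with Zarhin's lemma [Za2].
- The Lie theory in a′), c) and d) follows Serre [Se1], [Se3] and Pink [Pi]. That in b) and e) is close to [Za1].

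## §2. Some preliminaries

**2.1. Known tools.** The following results are also used in [Va1].

**2.1.1. Deligne's theorem** [De3, §§2–3]. *The group $H$ is the subgroup of $GL(V)$ that fixes the Hodge tensors in the spaces $V^{\otimes a}\otimes V^{*\otimes a}$. The de Rham realizations of these tensors are defined over $\overline{\mathbb Q}$, and $G_p\subset H_{\mathbb Q_p}$.*

**2.1.2. Faltings' theorem** [Fa]. *The group $G_p$ is reductive. Both $G_p$ and $H_{\mathbb Q_p}$ have commutant $\operatorname{End}(A_{\overline{\mathbb Q}})\otimes\mathbb Q_p$ in $\operatorname{End}(V\otimes\mathbb Q_p)$.*

**2.1.3. The Blasius–Wintenberger theorem** [Bl, 0.3]. *For every embedding $\overline{\mathbb Q}\to\mathbb C_p$, the $p$-adic comparison isomorphism takes the étale realization of each Hodge tensor to its de Rham realization.*

**2.1.4. Pink's theorem** [Pi, 3.18 and 5.10]. *The group $G$ is generated by cocharacters that have weights $0$ and $1$ on $V_{\mathbb C}$, each with multiplicity $\dim A$.*

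Hence a Cartan subalgebra of $\operatorname{Lie}G$ is spanned by the idempotents of rank $\dim A$ that it contains. Indeed, their span is stable under the Weyl group, so it is a Cartan subalgebra of an ideal. That ideal contains the derivatives of all the cocharacters above.

**2.1.5. The classification** ([Se2], [Pi, Table 4.2]). Call a semisimple endomorphism *two-valued* if it has exactly two eigenvalues and they differ by $1$. *Let $\mathfrak a\subset\mathfrak{gl}(N)$ be simple and irreducible, and let $y\in\mathfrak a$ be two-valued. Then one of the following holds.*

1. *$\mathfrak a$ is $\mathfrak{sl}(N)$, $\mathfrak{sp}(N)$ or $\mathfrak{so}(N)$.*
2. *$\mathfrak a=\mathfrak{sl}_m$ and $N=\Lambda^s\mathbb C^m$, with $2\le s\le m-2$. One of $\pm y$ is the traceless part of a rank one idempotent of $\mathbb C^m$.*
3. *$\mathfrak a=\mathfrak{so}_m$ with $m=7$ or $m\ge9$, and $N$ is a spin or half-spin module. The eigenvalues of $y$ on $\mathbb C^m$ are $1,0,\dots,0,-1$.*

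In (2), $N$ is self-dual only if $m=2s$. It is then orthogonal for even $s$ and symplectic for odd $s$. In (3), $8$ divides $\dim N$, and the two eigenvalues of $y$ on $N$ have equal multiplicities.

**2.2. Small modules and Shimura types.** The $\operatorname{Aut}(\mathbb C)$-conjugates of a small module are small. When it is written as a tensor product of modules over the $\mathfrak h_i$, the factors are small too. The irreducible constituents of the faithful module $V_{\mathbb C}$ are small. Hence *every $\mathfrak h_i$ has a non-trivial small module*.

For $i\in I_j$, the type of $(H_j,X_j)$ has the following meaning [De2, 1.3.9 and 2.3.8].

| Type | $\mathfrak h_i$ | $\tau x$ on $W$, when non-zero | Some small modules |
|---|---|---|---|
| $A_n$ | $\mathfrak{sl}(W)$ | two-valued | $W$, $W^*$ |
| $B_n$, $D_n^{\mathbb R}$ | $\mathfrak{so}(W)$ | eigenvalues $1,0,\dots,0,-1$ | spin; both half-spin |
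| $C_n$ | $\mathfrak{sp}(W)$ | eigenvalues $\pm\frac12$ | $W$ |
| $D_n^{\mathbb H}$ | $\mathfrak{so}(W)$ | eigenvalues $\pm\frac12$ | $W$ |

For $D_4$, the type is $D_4^{\mathbb R}$ if the non-zero components of the $\tau x$ in $\mathfrak h_i$ lie in one conjugacy class, and $D_4^{\mathbb H}$ if they lie in two. The pair is *non-inner* if some element of $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ preserves a component of the Dynkin diagram of $H_j$ and acts non-trivially on it.

**2.3. Definition** [Va1, 5.1.2.1]. Let $(H_1,X_1)$ be a Shimura pair embedded in the Siegel pair of a symplectic space $V_1$. Assume that $H_1$ is the smallest $\mathbb Q$-subgroup through which all elements of $X_1$ factor.

A $\mathbb Q$-torus $T\subset H_1$ is *Sh-good* if it is the smallest $\mathbb Q$-subgroup containing some set of $H_1(\mathbb C)$-conjugates of the Hodge cocharacter.

A simple adjoint pair of type $A_n$ is *non-special* if it is the adjoint of such an $(H_1,X_1)$ for which the following holds for infinitely many primes $q$:

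$(*)$ Let $G_1\subset H_{1,\mathbb Q_q}$ be a reductive subgroup with classical simple factors and with the same commutant as $H_{1,\mathbb Q_q}$ on $V_1\otimes\mathbb Q_q$. If $G_1$ has a maximal torus $T_{\mathbb Q_q}$ with $T$ Sh-good, then $G_1$ has a simple factor of type $A_n$.

The minimality of $H_1$ is assumed in the proof in [Va1, 5.1.4]. Without it, enlarging the centre of $H_1$ would make $(*)$ vacuous. This definition is used only in 5.2.

## §3. Auxiliary abelian varieties

For a complex abelian variety $B$, the projection $H_{A\times B}\to H_A$ is onto. We call $B$ *subordinate* to $A$ if this projection is an isomorphism on derived Lie algebras.

**3.1. Lemma.** *A subordinate $B$ is defined over $\overline{\mathbb Q}$. The data $(\mathfrak h,\mathfrak g,x)$ are the same for $A$ and $A\times B$, and they map onto the corresponding data for $B$.*

*Proof.* Consider the Shimura variety of $A\times B$ at a fine level. Its maps to the Siegel moduli spaces of $A$ and of $B$ are defined over $\overline{\mathbb Q}$ [De1, 5.4]. Since $H_{A\times B}^{\rm ad}=H_A^{\rm ad}$, the first map has discrete, hence finite, fibres. The point given by $A\times B$ lies over a $\overline{\mathbb Q}$-point, so it is a $\overline{\mathbb Q}$-point. The rest follows because the Mumford–Tate group and the group $G_p$ of a product surject onto those of each factor. ∎

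**3.1.1. Example.** Let $(H_1,X_1)$ be as in the first paragraph of 2.3, with adjoint $(H_j,X_j)$. The group $H_j(\mathbb Q)$ is dense in $H_j(\mathbb R)$. So, after changing the identification $H_1^{\rm ad}=H_j$ by an element of it, the point of $X_j$ defined by $A$ lifts to $X_1$.

The lift defines an abelian variety $B$ with homology $V_1$. It is subordinate to $A$, because $H_{A\times B}\subset H\times_{H_j}H_1$. The group $H_B$ surjects onto $H_j$, so it contains $H_1^{\rm der}$ and is normal in $H_1$. By minimality, $H_B=H_1$.

**3.2. Proposition.** *Let $N$ and $N'$ be small. There is a subordinate $B$ such that:*

**i)** *$N$ and $N'$ extend to $H_{A\times B,\mathbb C}$-submodules of $H_1(B,\mathbb C)$;*

**ii)** *if every $\tau x$ has the same eigenvalues on $N$ as on $N'$, then the centre of $\operatorname{Lie}H_{A\times B,\mathbb C}$ acts on both by the same character.*

*Proof.* **Step 1: the Hodge structure.** The module $N\oplus N'$ is defined over a number field. Restriction of scalars gives a rational representation $M$ of $\operatorname{Lie}H^{\rm der}$ such that $M_{\mathbb C}$ is a sum of small modules and contains $N\oplus N'$.

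Put $U=M\otimes_{\mathbb Q}\mathbb Q(\varepsilon)$, where $\varepsilon^2=-1$. The eigenspaces $U^+,U^-\subset U_{\mathbb C}$ of $\varepsilon$ are copies of $M_{\mathbb C}$. We place $N$ and $N'$ in $U^+$. Let $U_\alpha$ be the eigenspace of $x$ for the eigenvalue $\alpha\in\mathbb Q$, and set
$$U^{-1,0}=\bigoplus_{\alpha>0}U_\alpha\ \oplus\ (U_0\cap U^+),\qquad U^{0,-1}=\bigoplus_{\alpha<0}U_\alpha\ \oplus\ (U_0\cap U^-).$$
As $\overline x=-x$, this is a Hodge structure. Let $P'$ be its projector onto $U^{-1,0}$, and put $z'=P'-x$.

Consider an $\mathfrak h$-isotypic component of $U^+$ or $U^-$. If $x$ is non-zero on it, its eigenvalues there satisfy $\alpha<0<\alpha+1$, since its trace is zero. Then $z'=-\alpha$ on the component. If $x$ is zero on it, then $z'$ is $1$ or $0$, according as the component lies in $U^+$ or $U^-$.

The endomorphisms that are scalar on each such component form an $\operatorname{Aut}(\mathbb C)$-stable algebra. It equals $Z_{\mathbb C}$ for an étale $\mathbb Q$-algebra $Z$, and we have shown that $z'\in Z_{\mathbb C}$.

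**Step 2: a polarization.** Let $J=\sqrt{-1}\,(2P'-1)$ be the complex structure of $U_{\mathbb R}$. Since $z'$ commutes with $\mathfrak h$, conjugation by $J$ induces on $\operatorname{Lie}H^{\rm der}_{\mathbb R}$ the involution $\theta=\exp(\pi\sqrt{-1}\operatorname{ad}x)$. This is a Cartan involution, because $A$ is polarizable.

Choose a scalar product on $U_{\mathbb R}$ for which $\varepsilon$ is orthogonal and each $y\in\operatorname{Lie}H_{\mathbb R}^{\rm der}$ has adjoint $-\theta(y)$. The real element $\sqrt{-1}\,x$ is fixed by $\theta$, so it is skew. Thus the joint eigenspaces of $x$ and $\varepsilon$ are orthogonal for the Hermitian extension, and $J$ is orthogonal.

The form $\psi(u,v)=\langle Ju,v\rangle$ is therefore alternating and $\mathfrak h$-invariant, and $\psi(\varepsilon u,\varepsilon v)=\psi(u,v)$. These three conditions are linear and defined over $\mathbb Q$. Moreover $\psi(u,Ju)>0$ for $u\neq0$, which is an open condition. So some rational form has all four properties. The two invariance properties make $U^{-1,0}$ isotropic for it, so it is a Riemann form. Hence $U=H_1(B,\mathbb Q)$ for a complex abelian variety $B$.

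**Step 3: the Mumford–Tate group.** Let the simply connected cover of $H^{\rm der}$ act diagonally on $V\oplus U$. Its image commutes with the torus $Z(H)^0\times Z^\times$. Their product is a $\mathbb Q$-group whose complex Lie algebra contains $(P,P')=x+(z,z')$, so it contains $H_{A\times B}$. This shows that $B$ is subordinate and that i) holds.

For ii), the centre is spanned by the $\tau(z,z')$, so we compare the scalars by which $\tau z'$ acts on $N$ and $N'$.

- Suppose $\tau x$ has eigenvalues $\alpha$ and $\alpha+1$ on both. Then both scalars are $-\alpha$, because $\tau x+\tau z'$ is idempotent.
- Suppose $\tau x$ vanishes on both. Then $\tau^{-1}N$ and $\tau^{-1}N'$ lie in $U_0\cap\tau^{-1}U^+$. As $\tau^{-1}U^+$ is $U^+$ or $U^-$, the element $z'$ is a single scalar on this space. ∎

## §4. The basic arguments

**4.1. Lemma.** *Every $\tau x$ is $H(\mathbb C)$-conjugate to an element of $\mathfrak g$, and $\operatorname{Lie}G=\mathfrak g\oplus\mathfrak z$.*

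*Proof.* Let $D$ be the graded space of the Hodge filtration on $H_1^{\rm dR}(A/\overline{\mathbb Q})$, and let $\pi$ be its projector onto $\operatorname{Lie}A$. By 2.1.1, each Hodge tensor defines a tensor on $D$. There are two isomorphisms
$$V_{\mathbb C}\longrightarrow D\otimes_{\overline{\mathbb Q},\tau}\mathbb C$$
that respect these tensors.

The first is the Hodge decomposition, base changed along $\tau$. It takes $\tau P$ to $\pi$.

The second is the Hodge–Tate decomposition for the embedding $\iota^{-1}\tau:\overline{\mathbb Q}\to\mathbb C_p$, with $\mathbb Q_p(1)$ trivialized. It is the graded form of the comparison isomorphism, so it respects the tensors by 2.1.3. It takes the projector $\Theta$ onto the part of Hodge–Tate weight one to $\pi$.

The two isomorphisms differ by an element of $H(\mathbb C)$. Thus $\Theta=y+\tau z$, with $y$ conjugate to $\tau x$. By Sen's theorem [Sen], $\Theta$ lies in the $\mathbb C_p$-span of the Lie algebra of the Galois image, hence in $\operatorname{Lie}G$.

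By 2.1.2, $\operatorname{Lie}G$ is the sum of $\mathfrak g$ and its centre, and this centre lies in $\mathfrak z$. So $y\in\mathfrak g$ and $\tau z\in\operatorname{Lie}G$. Finally, the $\tau z$ span $\mathfrak z$. ∎

**4.1.1. Corollary.** *If two $\mathfrak h$-modules are isomorphic over $\mathfrak g$, then every $\tau x$ has the same eigenvalues on both.*

**4.2. Proof of Theorem 2.** Let $N$ and $N'$ be small. Take $B$ as in 3.2, and use 3.1 to replace $A$ by $A\times B$. Now $N$ and $N'$ are irreducible $H_{\mathbb C}$-submodules of $V_{\mathbb C}$. By 2.1.2 they are irreducible under $G$. As $\mathfrak z$ acts on them by scalars, they are irreducible under $\mathfrak g$.

Let $f:N\to N'$ be a $\mathfrak g$-isomorphism. By 4.1.1 and 3.2 ii), $f$ commutes with $\mathfrak z$, hence with $G$. By 2.1.2, it commutes with $H_{\mathbb C}$. ∎

**4.3. Proof of Theorem 3.** For each $i$, exactly one simple ideal of $\mathfrak g$ maps non-trivially to $\mathfrak h_i$, and it maps isomorphically. Suppose the same ideal serves two indices $i\ne i'$. Then the projections of $\mathfrak g$ to these factors differ by an isomorphism $\varphi:\mathfrak h_i\to\mathfrak h_{i'}$.

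Let $N'$ be a non-trivial small $\mathfrak h_{i'}$-module, and let $N$ be its pullback by $\varphi$. The two are isomorphic over $\mathfrak g$, so $N$ is small by 4.1.1. They are not isomorphic over $\mathfrak h$, which contradicts Theorem 2.

So the ideals are distinct and $\dim\mathfrak g\ge\dim\mathfrak h$. By 4.1, $\operatorname{Lie}G=\operatorname{Lie}H_{\mathbb C}$. Both groups are connected, so they are equal. ∎

**4.3.1. Corollary** (Commelin [Co]). *If the conjecture holds for two abelian varieties over a number field, it holds for their product.*

*Proof.* Each simple quotient of the algebra $\mathfrak h$ of the product factors through the algebra $\mathfrak h$ of one of the two varieties. So Theorem 3 applies. ∎

The next lemma is needed only in cases a) and d′), where we choose the prime.

**4.4. Lemma.** *Let $H_j$ have Lie type $A$ or $D$. If $\mathfrak g_i=\mathfrak h_i$ for one choice of $p$, $\iota$ and $i\in I_j$, then this holds for all choices.*

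*Proof.* Realize a non-trivial small $\mathfrak h_i$-module $N$ in $H_1(B,\mathbb C)$ by 3.2. It is the image of an idempotent of $\operatorname{End}(B)\otimes\mathbb C$. Take two pairs $(p,\iota)$ and $(p',\iota')$. Enlarge $E$ so that $B$ and its endomorphisms are defined over $E$ and both Galois images have connected Zariski closure.

Let $v\nmid pp'$ be a place of good reduction. For $u\in\operatorname{End}(B)$ and $k\ge0$, the trace of $u\operatorname{Frob}_v^k$ on the Tate module is the same integer for $p$ and $p'$ (Weil). By linearity, $\operatorname{Frob}_v$ has the same characteristic polynomial on $N$ for both pairs.

By Chebotarev's theorem, the dimension of the Zariski closure of these polynomials is the rank of the monodromy group on $N$. By 4.1, this rank is $1+\operatorname{rank}\mathfrak g_i$. So $\operatorname{rank}\mathfrak g_i$ does not depend on $(p,\iota)$. Replacing $\iota$ by $\tau\iota$ replaces $\mathfrak g$ by $\tau\mathfrak g$, so the rank does not depend on $i\in I_j$ either.

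Thus $\mathfrak g_i$ always contains a Cartan subalgebra of $\mathfrak h_i$. The module $N$ is faithful and irreducible for both algebras, so the differences of its weights generate the root lattice of each. The roots of a simply laced system are the vectors of norm $2$ in its root lattice. Hence $\mathfrak g_i=\mathfrak h_i$. ∎

**4.5. Tensor factors.** Let $W$ be a non-trivial small $\mathfrak h_i$-module. By Theorem 2 we can write
$$\mathfrak g_i=\mathfrak a_1\oplus\dots\oplus\mathfrak a_t,\qquad W=N_1\otimes\dots\otimes N_t,$$
with $\mathfrak a_k$ simple and $N_k$ a non-trivial irreducible $\mathfrak a_k$-module. We record three facts.

**i)** *An element of $\mathfrak g_i$ that is two-valued on $W$ lies in a single $\mathfrak a_k$.* Indeed, two non-zero components would give at least three eigenvalues.

**ii)** *Each $\mathfrak a_k$ contains a two-valued element, so $(\mathfrak a_k,N_k)$ is listed in 2.1.5.* To see this, apply 2.1.4 to $A\times B$, where $B$ realizes $W$ as in 3.2. Some idempotent has a non-zero image in $\mathfrak a_k$. Its image in $\mathfrak g_i$ is its traceless part on $W$, which is two-valued. Now use i).

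**iii)** *If $W$ is self-dual, every $\dim N_k$ is even.* Indeed, $N_k$ is then self-dual, so a two-valued element has eigenvalues $\pm\frac12$ on it with equal multiplicities.

## §5. Conclusions

**5.1. Proof of Theorem 1.** By Theorem 3, it suffices to fix $j$ and $i\in I_j$ and to prove $\mathfrak g_i=\mathfrak h_i$. Let $W$ be as in 2.2. When $W$ is small we use the notation of 4.5. Case a) is treated in 5.2.

**Cases b) and e).** Let $m=\dim W$. Let $S$ be the spin module if $m$ is odd, and the sum of the two half-spin modules if $m$ is even. By Theorem 2, $\mathfrak g_i$ and $\mathfrak h_i$ have the same invariants in $\operatorname{End}(S)$. This module contains $\Lambda^kW$ for $1\le k\le m/2$, so $\mathfrak g_i$ has no non-zero invariants in these exterior powers.

As $\mathfrak g_i$ is semisimple, it acts trivially on the top exterior power of any submodule of $W$. If $W$ were reducible, it would have a non-zero submodule of dimension at most $m/2$. So $W$ is irreducible over $\mathfrak g_i$.

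By 4.1, some $y\in\mathfrak g_i$ has eigenspaces $W_1,W_0,W_{-1}$ of dimensions $1,m-2,1$. Grade both Lie algebras by $\operatorname{ad}y$, in degrees $-1,0,1$. Irreducibility and the Poincaré–Birkhoff–Witt theorem give $W_0=\mathfrak g_i^{-1}W_1$. Hence
$$\dim\mathfrak g_i^{-1}\ge m-2=\dim\mathfrak h_i^{-1},$$
and likewise in degree $1$. The spaces $\mathfrak h_i^{\pm1}$ generate the simple algebra $\mathfrak h_i$, so $\mathfrak g_i=\mathfrak h_i$.

**Cases c) and d).** Here $\dim W=2n\equiv2\pmod4$. So $t=1$ by 4.5 iii), and 2.1.5 (3) cannot occur.

In 2.1.5 (2) we would have $2n=\binom{2s}{s}$ with $s\ge2$. The $2$-adic valuation of $\binom{2s}s$ is the number of ones in the binary expansion of $s$. So $s$ would be a power of $2$, and $W$ would be orthogonal. This is impossible in c) and is excluded by hypothesis in d). Only 2.1.5 (1) remains, and it gives $\mathfrak g_i=\mathfrak h_i$.

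**Case d′).** Here $\dim W=4n$. For a two-valued $y\in\mathfrak{so}(W)$, the space $L_y=\ker(y-\frac12)$ is maximal isotropic. Such elements form two $SO(W)$-conjugacy classes, corresponding to the two half-spin nodes. Two of them, $y$ and $y'$, are conjugate if and only if $\dim(L_y\cap L_{y'})$ is even.

As the pair is non-inner, some Galois element fixes $i$ and exchanges these nodes. For $D_4^{\mathbb H}$, note that its stabilizing $i$ forces it to preserve the set of the two classes given by the $\tau x$.

By Chebotarev's theorem, we can choose $p$ and $\iota$ so that this action on the diagram comes from some $\sigma\in\operatorname{Gal}(\overline{\mathbb Q}_p/\mathbb Q_p)$. By 4.4 it suffices to treat this choice. Extend $\sigma$ to $\mathbb C_p=\mathbb C$. It preserves $\mathfrak g_i$, because $G_p$ is defined over $\mathbb Q_p$.

Take a two-valued $y\in\mathfrak a_1$. Then $\sigma y\in\mathfrak g_i$ lies in the other class, so
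$$\delta=\dim(L_y\cap L_{\sigma y})\quad\text{is odd}.$$

Suppose that $\sigma y\in\mathfrak a_k$ with $k\neq1$. Then $\sigma\mathfrak a_1=\mathfrak a_k$. As $\sigma$ preserves the isomorphism class of $W$, the modules $N_1$ and $N_k$ have the same dimension $2d$. Let $r$ be the product of the other dimensions. Then $\delta=d^2r=n$, and $r$ is $1$ or even by 4.5 iii). So $n$ is an odd square, contrary to hypothesis.

Thus $\sigma y\in\mathfrak a_1$. Now $\delta$ is divisible by $\prod_{k>1}\dim N_k$, so $t=1$. In 2.1.5 (2) and (3), $\sigma y$ would be conjugate to $y$ or $-y$ by an inner automorphism of $\mathfrak a_1$. But $y$ and $-y$ lie in the same class, since $L_y\cap L_{-y}=0$. So 2.1.5 (1) holds, and $\mathfrak g_i=\mathfrak h_i$.

**Case a′).** If $n=3$, Theorem 2 shows that $W$ is not self-dual over $\mathfrak g_i$. This excludes $\mathfrak{sp}_4$ and $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, the only proper subalgebras allowed by 4.5.

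Now suppose $\gcd(a,b)=1$. Since $\operatorname{Aut}(\mathbb C)$ is transitive on $I_j$, Lemma 4.1 gives a two-valued $y\in\mathfrak g_i$ with multiplicities $a$ and $b$. Say $y\in\mathfrak a_1$. Then $\prod_{k>1}\dim N_k$ divides $a$ and $b$, so $t=1$.

In 2.1.5 (2), the multiplicities have ratio $s:(m-s)$. Coprimality would give $\binom ms=a+b\le m$, which is false. In the other cases except $\mathfrak{sl}(W)$ they are equal, which forces $\dim W=2$. So $\mathfrak g_i=\mathfrak{sl}(W)$.

**5.2. Case a).** We must show that the groups $G_q$ meet the hypotheses of $(*)$ in 2.3. We first sharpen 2.1.4 by adding CM factors.

**5.2.1. Lemma.** *Suppose all $\mathfrak h_i$ have type $A$. Then a Cartan subalgebra of $\operatorname{Lie}G$ is spanned by $H(\mathbb C)$-conjugates of the elements $\tau P$.*

*Proof.* The statement for $A\times B$, with $B$ subordinate, implies it for $A$ by projection. By 3.2 we may therefore assume that $V_{\mathbb C}$ contains the standard module of every $\mathfrak h_i$.

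The torus $H^{\rm ab}$ splits over a Galois CM field $K$. Let $c$ be complex conjugation. We multiply $A$ by an abelian variety of CM type $(K,\Phi)$ for each CM type $\Phi$ of $K$. The field $K$ still splits $H^{\rm ab}$.

A character $\chi$ of $H_{\mathbb C}$ is determined by the function $f_\chi(\tau)=d\chi(\tau P)$ on $\operatorname{Gal}(K/\mathbb Q)$. This function lies in the space $\mathcal F$ of $\mathbb Q$-valued functions $f$ with $f(\tau)+f(\tau c)$ constant. The eigenlines of the CM factors give the indicator functions $1_\Phi$ of all CM types, and these span $\mathcal F$. So $X^*(H_{\mathbb C})\otimes\mathbb Q=\mathcal F$.

Let $e\in\operatorname{Lie}G$ be an idempotent of rank $\dim A$. It defines a linear form $\lambda$ on $\mathcal F$ by $\lambda(f_\chi)=d\chi(e)$. We have $\lambda(1_\Phi)\in\{0,1\}$. Taking $\chi=\det$ gives $\lambda(1_\Phi)+\lambda(1_{\Phi c})=\lambda(1)=1$.

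The $1_\Phi$ are the vertices of a cube, with one coordinate for each pair $\{\tau,\tau c\}$. An affine function taking exactly two values on the vertices depends on a single coordinate. So $\lambda$ is evaluation at some $\tau$, which means that $e-\tau P\in\mathfrak h$.

The idempotents $e$ and $\tau P$ thus have the same central component, and the same trace on each standard module. Their components in every $\mathfrak h_i$ are therefore conjugate, and so are $e$ and $\tau P$. Now apply 2.1.4. ∎

**5.2.2. End of the proof.** We use two results on Frobenius elements, valid once $E$ is large enough.

- (Serre; see [Ch, 3.8 and 3.10].) *For a set of places $v$ of density one, the identity component of the Zariski closure of $\langle\operatorname{Frob}_v\rangle$ is a maximal torus of $G_q$ for every prime $q$ with $v\nmid q$.*
- (Kisin [Ki, 2.3.1]; see also the introduction of [KZ].) *For almost all $v$, there are $k\ge1$ and $\gamma\in H(\mathbb Q)$ such that $\gamma$ is $H(\mathbb Q_q)$-conjugate to $\operatorname{Frob}_v^k$ for every prime $q$ with $v\nmid q$.*

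Let $(H_j,X_j)$ be non-special, with $(H_1,X_1)$ as in 2.3. By 3.1 and 3.1.1 we may assume that $V=V_1$ and $H=H_1$. Choose $v$ and $\gamma$ as above, and a prime $q$ with $v\nmid q$ for which $(*)$ holds.

Let $T\subset H$ be the identity component of the Zariski closure of $\langle\gamma\rangle$. Then $T_{\mathbb Q_q}$ is a maximal torus of an $H(\mathbb Q_q)$-conjugate $G_1$ of $G_q$. The group $G_1$ has the same commutant as $H_{\mathbb Q_q}$ by 2.1.2. Its simple factors are classical by 4.5 ii).

By 5.2.1, $\operatorname{Lie}T_{\mathbb C}$ is spanned by elements $e$, each conjugate to some $\tau P$. As $T$ is defined over $\mathbb Q$, the element $\tau^{-1}e$ is a conjugate of $P$ lying in $\operatorname{Lie}T_{\mathbb C}$. If the complex Lie algebra of a $\mathbb Q$-subgroup contains $\tau^{-1}e$, it contains $e$. So $T$ is Sh-good.

By $(*)$, the algebra $\mathfrak g$ for the prime $q$ has a simple ideal of type $A_n$. This ideal maps isomorphically onto some $\mathfrak h_i$. Lemma 4.4 now gives $\mathfrak g_i=\mathfrak h_i$ for all $i\in I_j$ and all $(p,\iota)$. This completes the proof of Theorem 1. ∎

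**5.3. The case not settled.** Case c′) of [Va1] is type $C_{2n}$, with $n$ odd and $4n\neq\binom{4m+2}{2m+1}$ for all $m\geq1$. For $n=1$ this is type $B_2$, which is covered by b). In general we have the following.

**Proposition.** *In case c′), either $\mathfrak g_i=\mathfrak h_i$, or*
$$\mathfrak g_i=\mathfrak{sp}_{2a}\oplus\mathfrak b\quad\text{acting on}\quad W=\mathbb C^{2a}\otimes\mathbb C^{2b},$$
*where $ab=n$, $b\ge3$, and $\mathfrak b\subset\mathfrak{so}_{2b}$ is simple and irreducible. The second alternative does not occur if $H_j$ is the split $\mathbb Q$-group $PGSp_{4n}$.*

*Proof.* As $\dim W\equiv4\pmod8$, we have $t\le2$ by 4.5 iii). If $t=1$, the dimension excludes 2.1.5 (3) and the hypothesis excludes 2.1.5 (2), so $\mathfrak g_i=\mathfrak h_i$. If $t=2$, both factors have dimension $\equiv2\pmod 4$. One is orthogonal and the other is symplectic. The argument of case c) applies to the symplectic one.

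If $H_j=PGSp_{4n}$, then 3.1.1 gives a subordinate $B$ with $H_B=GSp_{4n}$, and so $\operatorname{End}(B)=\mathbb Z$. By [Pi, 5.14], the conjecture holds for such a $B$ unless $2\dim B$ is a $k$-th power or equals $\binom{2k}k$ for an odd $k>1$. Neither happens for $2\dim B=4n$. ∎

For odd $n\ge3$, the subalgebra $\mathfrak{sl}_2\oplus\mathfrak{so}_{2n}\subset\mathfrak{sp}_{4n}$ is irreducible and is spanned by two-valued elements. So Faltings' theorem and Pink's theorem and classification, on which [Va1, 5.1.4] bases c′), do not exclude it. It is an obstruction of the same kind as Mumford's $\mathfrak{sl}_2^3\subset\mathfrak{sp}_8$ for abelian fourfolds, and we do not know how to remove it in general.

## References

[Bl] D. Blasius, *A $p$-adic property of Hodge classes on abelian varieties*, Proc. Sympos. Pure Math. **55** (1994), Part 2, 293–308.

[Ch] W. Chi, *$l$-adic and $\lambda$-adic representations associated to abelian varieties defined over number fields*, Amer. J. Math. **114** (1992), 315–353.

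[Co] J. Commelin, *The Mumford–Tate conjecture for products of abelian varieties*, Algebr. Geom. **6** (2019); arXiv:1804.06840.

[De1] P. Deligne, *Travaux de Shimura*, Séminaire Bourbaki 389, LNM **244** (1971).

[De2] P. Deligne, *Variétés de Shimura: interprétation modulaire, et techniques de construction de modèles canoniques*, Proc. Sympos. Pure Math. **33** (1979), Part 2, 247–290.

[De3] P. Deligne, *Hodge cycles on abelian varieties*, LNM **900** (1982), 9–100.

[Fa] G. Faltings, *Endlichkeitssätze für abelsche Varietäten über Zahlkörpern*, Invent. Math. **73** (1983), 349–366.

[Ki] M. Kisin, *Mod $p$ points on Shimura varieties of abelian type*, J. Amer. Math. Soc. **30** (2017), 819–914.

[KZ] M. Kisin and R. Zhou, *Independence of $\ell$ for Frobenius conjugacy classes attached to abelian varieties*, arXiv:2103.09945.

[Mo] B. Moonen, *On the Tate and Mumford–Tate conjectures in codimension one for varieties with $h^{2,0}=1$*, Duke Math. J. **166** (2017); arXiv:1504.05406.

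[Pa] S. Patrikis, *Variations on a theorem of Tate*, Mem. Amer. Math. Soc. **258** (2019).

[Pi] R. Pink, *$l$-adic algebraic monodromy groups, cocharacters, and the Mumford–Tate conjecture*, J. reine angew. Math. **495** (1998), 187–237.

[Se1] J.-P. Serre, *Sur les groupes de Galois attachés aux groupes $p$-divisibles*, Proc. Conf. Local Fields (Driebergen, 1966), Springer (1967), 118–131.

[Se2] J.-P. Serre, *Groupes algébriques associés aux modules de Hodge–Tate*, Astérisque **65** (1979), 155–188.

[Se3] J.-P. Serre, *Œuvres*, Vol. IV, nos. 133–137, Springer (2000).

[Sen] S. Sen, *Lie algebras of Galois groups arising from Hodge–Tate modules*, Ann. of Math. **97** (1973), 160–170.

[UY] E. Ullmo and A. Yafaev, *Mumford–Tate and generalised Shafarevich conjectures*, Ann. Math. Québec **37** (2013), 255–284.

[Va1] A. Vasiu, *Shimura varieties and the Mumford–Tate conjecture, part I*, arXiv:math/0109094 (2001).

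[Va2] A. Vasiu, *Some cases of the Mumford–Tate conjecture and Shimura varieties*, Indiana Univ. Math. J. **57** (2008); arXiv:math/0212066.

[Za1] Yu. G. Zarhin, *Hodge groups of K3 surfaces*, J. reine angew. Math. **341** (1983), 193–220.

[Za2] Yu. G. Zarhin, *Abelian varieties having a reduction of K3 type*, Duke Math. J. **65** (1992), 511–527.
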